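\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\Li}{\Lambda^{-1}}
\newcommand{\ub}{\bar u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{The Gibbs measure of the Camassa--Holm equation;\\
the fast and the slow dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gibbs measure of the periodic Camassa--Holm equation is carried by
functions of Brownian regularity and infinite energy. We show that it is a
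limit of measures that are exactly invariant for the equation, and we find
the asymptotics of the corresponding stationary solutions. They converge to
a linear measure preserving flow on a fast time scale and, after
renormalization, to an explicit nonlinear one on a slow time scale. On the
original time scale no approximation by conservative solutions converges
uniformly, for any datum outside $H^1$.
\end{abstract}

\section{Introduction}
The Camassa--Holm equation \cite{CH},
\begin{equation}\label{CH}
 u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\tfrac12u_x^2,\qquad
 x\in\T=\R/\mathbb Z,
\end{equation}
is an integrable quasilinear model of shallow water waves. Its Cauchy problem
is well understood when the energy
\[
 E=\int_\T(u^2+u_x^2)\,dx
\]
is finite. Smooth solutions may break, but they continue for all time as
conservative solutions. This was proved by A.~Bressan and A.~Constantin
\cite{BC} on the line and by H.~Holden and X.~Raynaud \cite{HR2} on the
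circle; see also \cite{GHR}. These constructions use the energy as a
coordinate and do not reach below $H^1$.

The statistical description of a Hamiltonian equation starts from its Gibbs
measure. After the work of J.~Lebowitz, H.~Rose and E.~Speer \cite{LRS}, flows
preserving such measures were built for nonlinear wave equations \cite{MV},
for the Schr\"odinger and Korteweg--de Vries equations \cite{Bo}, and for the
Benjamin--Ono equation \cite{De}. For \eqref{CH} the Hamiltonian is $E/2$, so
the Gibbs measure $\mu$ is Gaussian. Its samples miss $H^1$ by half a
derivative. The equation has no smoothing effect, and even the Wick square of
$u_x$ has infinite variance. An invariant measure on $C^2$ functions with
$u-u_{xx}$ of one sign is considered in \cite{SM}, and invariant measures in
the presence of noise in \cite{LYZ}. To our knowledge, it has remained open
whether \eqref{CH} induces any dynamics preserving $\mu$. The question belongs
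to a general problem of Y.~Deng, A.~Nahmod and H.~Yue
\cite[Open problem 2]{DNY}, who ask for a random data theory of quasilinear
dispersive equations and for its threshold.

Here we answer this question. The equation has exact solutions made of $N$
peaked waves (peakons) of either sign. Their Gibbs measure $\mu_N$ is finite,
is invariant through collisions, and converges to $\mu$. In the limit, the
fluctuation of the energy density becomes a second Gaussian field, independent
of $u$. The two fields form a complex field $\psi$ whose real part is $u$
minus its mean. We compute the evolution of $\psi$ for all
$|t|\le T\sqrt N$ (Theorem \ref{main}), and find three regimes.
\begin{itemize}
\item For $t=s/\sqrt N$, the stationary solutions converge to a stationary
Gaussian solution of $u_{ss}-u_{ssxx}=u_{xx}$, with law $\mu$ at each time.
\item For $t$ of order one, they converge weakly in space and time to their
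spatial mean, and have no limit that is continuous in time.
\item For $t=\tau\sqrt N$, once phases given by three conserved quantities
are removed, they converge to the measure preserving nonlinear flow
\begin{equation}\label{slow}
 i\frac{d\psi_k}{d\tau}=\frac{3}{4\omega_k}|\psi_k|^2\psi_k,\qquad
 \omega_k=\frac{2\pi|k|}{\sqrt{1+4\pi^2k^2}},\quad k\ne0 .
\end{equation}
\end{itemize}
The change of time scale cannot be avoided. No datum outside $H^1$ is the
initial value of a uniform limit of conservative solutions (Theorem
\ref{rigid}). Hence, for solutions defined as such limits, the threshold for
random data coincides with the deterministic one.

Several tools come from earlier work. Conservative multipeakons were
constructed in \cite{HR1}. We regularize their collisions by the square root
map, used by J.~Lenells \cite{Le} for the Hunter--Saxton equation and by
J.~M.~Lee \cite{Lee} for \eqref{CH}. Peakons play the role that point vortices
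play in F.~Flandoli's approximation of white noise for the Euler equations
\cite{Fl}. Our a priori bounds come from the invariance of the approximating
Gibbs measures, as in \cite{AC,Bo,BF}. The remaining analysis is an averaging
argument, in the tradition of fast singular limits \cite{Sc}. Its main
difficulty is that the averaged terms contain integrals of one Brownian-like
function against another.

Section \ref{S2} introduces the equations and the measures. Section \ref{S3}
contains the main theorem and its proof. Section \ref{S4} concerns arbitrary
approximations on the original time scale.

\section{Functional setting}\label{S2}

\subsection{Spaces and operators}
We write $f=\sum_kf_ke^{i\kappa x}$ with $\kappa=2\pi k$, and let $\Pi$ be the
projection on functions of mean zero. Set
\[
 \Lambda=1-\partial^2,\qquad S=\partial\Li,\qquad D=\partial+S,\qquad
 \Omega=(1-\Li)^{1/2}.
\]
The symbol of $\Omega$ is $\omega_k$, and $0.98<\omega_k<1$ for $k\neq0$. The
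symbol of $D$ is $i\kappa(2-\omega_k^2)$. With
$G(x)=\cosh(x-\frac12)/(2\sinh\frac12)$ on $[0,1]$, extended periodically,
\begin{equation}\label{green}
 \Li f(x)=\int_{x-1}^xG(x-y)f(y)\,dy,\qquad
 Sf(x)=\int_{x-1}^xG'(x-y)f(y)\,dy .
\end{equation}
Both operators map $L^\infty$ into $W^{1,\infty}$.

Throughout, $\frac12<r<\alpha\le\frac23$. Then $C^\alpha\subset H^r$, and
\begin{equation}\label{young}
 \|f\|_{C^\alpha}\le C\|f\|_\infty^{1/3}\|f\|_{W^{1,\infty}}^{2/3},\qquad
 \Big|\int_If\,dg\Big|\le C\|f\|_{C^\alpha(I)}\|g\|_{C^\alpha(I)}
\end{equation}
for intervals $I$ of length one; the second bound is Young's inequality
\cite{Yo}. A bilinear Fourier multiplier $B$ with bounded symbol obeys the
usual product estimate
\begin{equation}\label{prod}
 \|B(f,g)\|_{H^\beta}\le C\|f\|_{H^r}\|g\|_{H^\beta},\qquad|\beta|\le r,
\end{equation}
since these norms depend only on the moduli of the Fourier coefficients.

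\subsection{The Gibbs measure}
The measure $\mu$, formally proportional to $e^{-E/2}du$, is the law on
$C(\T)$ of the centered Gaussian field $X$ with covariance $G(x-y)$. Thus
$\mathbb E|X_k|^2=(1+\kappa^2)^{-1}$ and $\mu(H^1)=0$. Other temperatures
reduce to this one by the symmetry $u(t,x)\mapsto\lambda u(\lambda t,x)$.

Let $X'$ be an independent copy of $X$ and put
\[
 \Psi=\Pi(X+iX').
\]
The coefficients $\Psi_k$, $k\ne0$, are independent, rotation invariant
complex Gaussian variables, independent of the mean $X_0$. So the law of
$\Psi$ is preserved by $e^{-is\Omega}$ and by the flow of \eqref{slow}.

\subsection{The equations}
\begin{definition}
A conservative solution is a pair $(u,\nu)$, where $u$ is continuous in
$(t,x)$ and bounded in $H^1$, and $\nu(t)\ge(u^2+u_x^2)dx$ is a weakly
continuous family of measures, with equality for a.e.\ $t$, such that
\begin{equation}\label{cons}
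 u_t+(\tfrac12u^2+P)_x=0,\quad \nu_t+(u\nu-u^3+2Pu)_x=0,\quad
 P=\tfrac12\Li(u^2+\nu)
\end{equation}
in the sense of distributions.
\end{definition}
The energy $E=\nu(\T)$ and the mean $\ub=\int u$ are constant. For $E>0$ set
\[
 c=\sqrt E,\qquad\ep=1/c,\qquad v=u-\ub,\qquad
 \rho=\frac{\nu-c^2dx}{2c}.
\]
Let $R$ be the primitive of $\rho$ with mean zero, and define
\[
 \psi=v+i\Omega R,\qquad J=\int u\,\rho .
\]
In these variables \eqref{cons} reads $u_t=-\mathfrak p_x$,
$\rho_t=-\mathfrak q_x$, with
\begin{equation}\label{pq}
 \mathfrak p=c\Li\rho+\tfrac12(1+\Li)u^2,\qquad
 \mathfrak q=cu+u(1+\Li)\rho-\tfrac\ep2u(1-\Li)u^2 .
\end{equation}
These are the variational derivatives, in $\rho$ and in $u$ respectively, of
\[
 \mathcal K=\frac c2\big(\ub^2+\|\psi\|_{L^2}^2\big)
 +\frac12\int u^2(1+\Li)\rho-\frac\ep8\int u^2(1-\Li)u^2 .
\]

\subsection{The invariant measures $\mu_N$}
Let $N\ge2$ and $q_1<\dots<q_N<q_{N+1}=q_1+1$. The multipeakon
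$u=\sum_ip_iG(\cdot-q_i)$ is a weak solution of \eqref{CH} as long as $(q,p)$
follows the flow of the Hamiltonian $E/2=\frac12\sum p_ip_jG(q_i-q_j)$ and the
$q_i$ stay distinct \cite{CH}. This is a geodesic flow, with velocities
$\dot q_i=u_i:=u(q_i)$. On the gap $[q_i,q_{i+1}]$, of length $\ell_i$, we
have $u_{xx}=u$. Hence $E=\sum e_i$, where
\begin{equation}\label{gap}
 e_i=\tfrac12(u_{i+1}+u_i)^2\tanh\tfrac{\ell_i}2
    +\tfrac12(u_{i+1}-u_i)^2\coth\tfrac{\ell_i}2 .
\end{equation}

Put $\ell_i=a_i^2$, so that $(q_1,a)$ lies in
$\mathcal M_N=\T\times\mathbb S^{N-1}$. For a tangent vector $(u_1,b)$ we have
$u_{i+1}-u_i=2a_ib_i$. The last term of \eqref{gap} becomes
$2a_i^2\coth(a_i^2/2)\,b_i^2$, whose coefficient is analytic and at least $4$.
So $E$ is a real analytic Riemannian metric on the compact manifold
$\mathcal M_N$. Let $\mu_N$ be the probability measure on $T\mathcal M_N$
proportional to $e^{-E/2}$ times the Liouville measure. The geodesic flow is
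complete and preserves $\mu_N$.

\begin{proposition}\label{sol}
For $\mu_N$-a.e.\ initial point, the geodesic defines a global conservative
solution with isolated collision times. Along it $J$ and $\mathcal K$ are
constant.
\end{proposition}
\begin{proof}
Almost surely no $a_i(0)$ vanishes, and then the analytic functions $a_i(t)$
have isolated zeros. Between these times we have a multipeakon. It satisfies
the energy law in \eqref{cons} classically in each gap. The jump conditions
hold because $\dot q_i=u_i$ and $u^3-2Pu$ is continuous.

Parametrize a gap by $x=q_i+\sigma\ell_i$, $0\le\sigma\le1$. Then
$u_\sigma=2a_ib_i+O(a_i^4)$. Therefore $x$, $u$ and the energy density
$\ell_iu^2+u_\sigma^2/\ell_i$ extend continuously to
$[0,1]\times T\mathcal M_N$. So $u$ is continuous and $\nu$ is weakly
continuous through a collision, where $\nu$ acquires an atom $4b_i^2$. It
follows that \eqref{cons} holds for all times, and that $J$ and $\mathcal K$
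are continuous.

Between collisions $u$ and $\mathfrak p$ are locally Lipschitz in $(t,x)$,
while $\rho$ and $\mathfrak q$ are locally bounded. We may thus test the
equation for $\rho$ with $u$ and $u^2$, which gives
\[
 \dot{\mathcal K}=-\int\mathfrak q\,\mathfrak p_x
 +\int\mathfrak p_x\,\mathfrak q=0,\qquad
 \dot J=\int(\mathfrak q\,u_x-\rho\,\mathfrak p_x)=0 .
\]
The last equality follows from \eqref{pq} and the antisymmetry of $S$.
\end{proof}

We denote this stationary solution by $u_N$, and add the index $N$ to the
other quantities when needed.

\begin{proposition}\label{static}
As $N\to\infty$, $E_N/N\to1$ in probability, the law of $u_N(0)$ converges to
$\mu$ on $C(\T)$, and $(\ub_N,\psi_N(0))\to(X_0,\Psi)$ in law in
$\R\times L^2$. Moreover, for every $\delta>0$, outside a set of
$\mu_N$-measure $O(N^{-10})$ we have $N/2\le E\le2N$,
$\|u\|_\infty\le N^\delta$ and, for all $x,y$,
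\begin{equation}\label{mod}
 |u(x)-u(y)|+|R(x)-R(y)|\le N^\delta\big(|x-y|^{1/2}+N^{-1/2}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $M$ be the matrix of $E$ as a quadratic form in $(u_i)$. Its inverse is
$(G(q_i-q_j))$, so given $q$ the vector $(u_i)$ has the law of $(X(q_i))$.
The function $(2\pi\sinh\ell_i)^{-1/2}e^{-e_i/2}$ is Mehler's kernel at time
$\ell_i$. By the semigroup property, the integral in $(u_i)$ of the product of
these kernels does not depend on $q$. Thus $\det M$ is proportional to
$\prod(\sinh\ell_i)^{-1}$. The law of $q$ is proportional to
$\sqrt{\det M}\,dq$. Hence the law of $(q_1,a)$ has density proportional to
\begin{equation}\label{weight}
 \prod_i(\ell_i/\sinh\ell_i)^{1/2}\in\big[e^{-\sum\ell_i^2/12},1\big]
\end{equation}
with respect to the uniform measure on $\mathcal M_N$.

Take independent variables as follows: $q_1$ is uniform, $g\in\R^N$ and
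$X_0\in\R$ are standard Gaussian, and $\mathsf B$ is a Brownian motion. Put
$a=g/|g|$ and
\[
 X(q_1+x)=X_0+\Pi\big(\mathsf B(x)-x\mathsf B(1)\big),\qquad u_i=X(q_i).
\]
We recover $\mu_N$ by weighting this law with \eqref{weight} and with
$\exp(-\frac12\|\Pi X\|_{L^2}^2)$. Both weights are bounded, the first tends
to $1$ in probability, and the second is a continuous function of $X$. So we
may work with the unweighted law.

Let $x_n=\ell_1+\dots+\ell_n$ and
$\xi_i=(\mathsf B(x_i)-\mathsf B(x_{i-1}))/\sqrt{\ell_i}$. The $\xi_i$ are
independent standard Gaussians, independent of $g$. With
$L=|X_0|+\|\mathsf B\|_\infty$, formula \eqref{gap} gives
\[
 e_i=\big(\xi_i-\sqrt{\ell_i}\,\mathsf B(1)\big)^2+O(\ell_iL^2),\qquad
 \sum_{i\le n}e_i=\sum_{i\le n}\xi_i^2+O(L^2).
\]
In particular $E=|\xi|^2+O(L^2)$. Setting
$\Sigma_n=\sum_{i\le n}(\xi_i^2-g_i^2)$, we obtain
\begin{equation}\label{walk}
\begin{gathered}
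 \mathsf B(x_n)=|g|^{-1}\sum_{i\le n}|g_i|\xi_i,\\
 2c\big(R(q_{n+1})-R(q_1)\big)=\Sigma_n-x_n\Sigma_N+O(L^2).
\end{gathered}
\end{equation}
On the $i$-th gap, $u$ oscillates by at most $\sqrt{\ell_ie_i}$ and $R$ by at
most $(e_i+c^2\ell_i)/(2c)$.

The vectors $(|g_i|\xi_i,\frac12(\xi_i^2-g_i^2))$ are independent and
centered, with covariance the identity, and $\max_n|x_n-n/N|\to0$ in
probability. By Donsker's theorem, $(X,R)$ converges in law in $C(\T)^2$ to
$X$ together with an independent Brownian bridge minus its mean. Also
$\|u-X\|_\infty\to0$ in probability. In the limit
$\mathbb E|R_k|^2=\kappa^{-2}$, so $\Omega R$ has the law of $\Pi X'$.
Restoring the weights proves the convergence statements.

By Bernstein's inequality and Gaussian tail bounds, the following holds
outside an event of probability $O(N^{-10})$: $L\le N^\delta$, and the sums of
$|g_i|\xi_i$, $\xi_i^2-1$ and $g_i^2-1$ over any $n$ consecutive indices are
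at most $N^\delta\sqrt n$ in modulus. An interval of length $d$ then contains
at most $C(Nd+N^{2\delta})$ gaps. Now \eqref{walk} and the bounds on a single
gap give the remaining claims with $CN^{2\delta}$ in place of $N^\delta$.
This suffices, since $\delta$ is arbitrary.
\end{proof}

\section{The equilibrium dynamics}\label{S3}
For $k\ne0$ define the random frequencies
\begin{equation}\label{freq}
\begin{gathered}
 \varpi_k^{0}=c\,\omega_k+\ub\,\kappa(2-\omega_k^2)
   +\frac1c\Big(\kappa J-\frac{\ub^2\omega_k^3}2\Big),\\
 \varpi_k=\varpi_k^0+\frac{3|\psi_k(0)|^2}{4c\,\omega_k}.
\end{gathered}
\end{equation}
The first depends only on the conserved quantities $\ub$, $E$ and $J$.

\begin{theorem}\label{main}
Let $u_N=\ub_N+\operatorname{Re}\psi_N$ be the stationary solution of law
$\mu_N$. For every $T>0$,
\[
 \sup_{|t|\le T\sqrt N}\Big\|\psi_N(t)-\sum_{k\ne0}\psi_{N,k}(0)\,
 e^{i(\kappa x-\varpi_kt)}\Big\|_{L^2}\longrightarrow0
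\]
in probability as $N\to\infty$.
\end{theorem}

\begin{corollary}\label{cor}
The following hold, with convergence in law understood in $C(\R;L^2)$.
\begin{enumerate}
\item[(i)] $u_N(s/\sqrt N)$ converges in law to
$X_0+\operatorname{Re}(e^{-is\Omega}\Psi)$. This is a stationary solution of
$u_{ss}-u_{ssxx}=u_{xx}$, with law $\mu$ at each time.
\item[(ii)] $\iint(u_N-\ub_N)\varphi\,dx\,dt\to0$ in probability for each
$\varphi\in C_c(\R\times\T)$. For no $T,m>0$ does a subsequence of $u_N$
converge in law in $C([0,T];H^{-m})$.
\item[(iii)] The process
$\sum_ke^{i\varpi_k^0\tau\sqrt N}\psi_{N,k}(\tau\sqrt N)e^{i\kappa x}$
converges in law to the solution of \eqref{slow} with datum $\Psi$, which is
stationary.
\end{enumerate}
\end{corollary}

\begin{remark}
Both limit flows act on the complex field $\Psi$. The limiting evolution of
$u$ is therefore not a function of $u(0)$ alone: it also depends on the
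independent field $X'$.
\end{remark}

The proof has four steps. We choose a coordinate that almost removes the
transport term, and bound the solution in it by means of the invariance of
$\mu_N$. We then expand the equation in $\ep$, compute the resonant terms, and
average out the others.

\subsection{A priori bounds}
Between collisions let
\[
 \theta=x+\ep R(t,x),\qquad\text{so that}\qquad
 \theta_x=\tfrac12+\tfrac12\ep^2(u^2+u_x^2).
\]
The inverse map $x(\theta)$ is $2$-Lipschitz. Put $V=v\circ x$, $W=R\circ x$
and $U=\ub+V$. Then $x=\theta-\ep W$, and the formula for $\theta_x$ gives
\begin{equation}\label{lip}
 |V_\theta|,\,|W_\theta|\le c,\qquad \int V\,dW=J,\qquad
 \int V\,d\theta=\ep J,\qquad\int W\,d\theta=0 .
\end{equation}
For $F=f\circ x$ write $\cL F=(\Li f)\circ x$ and $\cS F=(Sf)\circ x$. By
\eqref{pq}, $R_t+uR_x$ equals $-cV+h$ in the new coordinate, where
\begin{gather*}
 h=\gamma-U\cS W+\tfrac\ep2\big(U^3-U\cL(U^2)\big),\\
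 \gamma=J+\int v\,SR\,dx-\tfrac\ep2\int u(1-\Li)u^2\,dx .
\end{gather*}
Hence $\theta_t+u\theta_x=\ub+\ep h$. A prime will denote the derivative in
the fast time $s=ct$. The equations become
\begin{equation}\label{VW}
\begin{aligned}
 V'+(\ep\ub+\ep^2h)V_\theta&=W-\cL W-\ep\ub\,\cS V-\tfrac\ep2\cS(V^2),\\
 W'+(\ep\ub+\ep^2h)W_\theta&=-V+\ep h .
\end{aligned}
\end{equation}
By the proof of Proposition \ref{sol}, the graph of $(V,W)$ moves continuously
through collisions. Since $|u|+|R|\le Cc$ and $|h|\le Cc^2$, it follows from
\eqref{lip} and \eqref{VW} that $(V,W)$ is globally Lipschitz, with
\begin{equation}\label{tlip}
 |V_t|+|W_t|\le Cc^2 .
\end{equation}

\begin{lemma}\label{apriori}
Let $\delta,T>0$. With probability tending to one,
\[
 |\ub|+\|V(t)\|_{C^\alpha}+\|W(t)\|_{C^\alpha}\le CN^{\alpha-\frac12+\delta}
 \qquad\text{for all }|t|\le T\sqrt N .
\]
\end{lemma}
\begin{proof}
Since $\mu_N$ is invariant, a union bound shows that the estimates of
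Proposition \ref{static} hold at all times in $N^{-2}\mathbb Z$ of our
interval, with probability tending to one. By \eqref{tlip} and the Lipschitz
bound on $x(\theta)$, the increments of $(V,W)$ over a distance $d$ are then
at most $CN^\delta(d^{1/2}+N^{-1/2})$ at every time. Use this for $d\ge1/N$,
and \eqref{lip} for $d\le1/N$.
\end{proof}

The rest of the argument is deterministic. Its aim is the following statement.

\begin{proposition}\label{det}
There is an absolute constant $\delta_0>0$ with this property. Suppose that a
solution as in Proposition \ref{sol} satisfies
\[
 |\ub|+\|V\|_{C^\alpha}+\|W\|_{C^\alpha}\le A:=c^{\delta_0}
 \qquad\text{for }|t|\le Tc+1,
\]
with $c$ large enough. Then, for $|t|\le Tc$ and $k\neq0$,
\[
 |\psi_k(t)-e^{-i\varpi_kt}\psi_k(0)|
 +\big|\|\psi(t)\|_{L^2}^2-\|\psi(0)\|_{L^2}^2\big|
 \le C_{\alpha,k,T}\,c^{-\delta_0}.
\]
\end{proposition}

Until this is proved, $O(\ep^\beta)$ denotes a quantity bounded by
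$CA^n\ep^\beta$, where $n$ is an absolute constant and $C$ depends only on
$\alpha,r,k,T$. For instance $J=O(1)$, by \eqref{young} and \eqref{lip}.

\subsection{Expansion of the equation}
Let $Z=(\Pi V,W)$ and $\cA(V,W)=(\Omega^2W,-V)$. In polynomial expressions in
$Z$ we write $V$ for $\Pi V$. The coordinates
\[
 \zeta_k(Z)=V_k+i\omega_kW_k,\qquad k\ne0,
\]
satisfy $\zeta_k(e^{s\cA}Z)=e^{-i\omega_ks}\zeta_k(Z)$. We call \emph{regular}
a finite sum of terms $\ub^{3-d}B_d(Z,\dots,Z)$, $1\le d\le3$, where $B_d$ is
a $d$-linear Fourier multiplier whose symbol is bounded for each fixed output
frequency.

\begin{lemma}\label{expand}
There is a symmetric bilinear multiplier $\tilde B$ with bounded symbol such
that $Y=Z+\ep\tilde B(Z,Z)$ satisfies
\begin{equation}\label{Y}
 Y'=(\cA-\ep\ub D)Y+\ep^2\cC(Z)+O(\ep^{7/3})\qquad\text{in }H^{-1/2},
\end{equation}
where
\begin{equation}\label{C}
 \cC(Z)=-\Big(\int V\,dW\Big)DZ
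 +\Pi\begin{pmatrix}\ub\,S(VW_\theta)+\frac12S(V^2W_\theta)\\
 V\,(SW)\,W_\theta\end{pmatrix}+\text{regular}.
\end{equation}
The part of $\cC$ that is linear in $Z$ is $(0,\ub^2\Omega^2V)$.
\end{lemma}
\begin{proof}
Put $\Delta=W(\theta)-W(\eta)$. By \eqref{green},
\[
 \cS F(\theta)=\int_{\theta-1}^\theta G'(\theta-\eta-\ep\Delta)F(\eta)\,
 \big(d\eta-\ep\,dW(\eta)\big),
\]
and likewise for $\cL$ with $G$. Both $\theta-\eta$ and
$\theta-\eta-\ep\Delta$ lie in $[0,1]$, where $G$ is smooth and $G''=G$. So we
may apply Taylor's formula. The remainder is integrated against the
probability measure $dx(\eta)$, and the other integrals in $dW$ are bounded by
\eqref{young}. If $\|F\|_{C^\alpha}=O(1)$, we get in $L^\infty$
\begin{equation}\label{SF}
\begin{aligned}
 \cL F&=\Li F+O(\ep),\\
 \cS F&=SF+\ep\big(\Li(WF)-W\Li F-S(FW_\theta)\big)+O(\ep^2).
\end{aligned}
\end{equation}
An integration by parts gives
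$\cL W=\int G(\theta-\eta-\ep\Delta)W\,d\eta-\frac\ep2\cS(W^2)$. Expanding
once more,
\begin{equation}\label{LW}
 \cL W=\Li W-\ep\big(W\,SW-\tfrac12S(W^2)\big)+\ep^2\,\text{regular}+O(\ep^3).
\end{equation}
Here, and below, we use that
$S(W^mW_\theta)=-\Omega^2(W^{m+1})/(m+1)$ has a bounded symbol.

The function $\cS W-SW$ is $O(\ep)$ in $L^\infty$ and $O(1)$ in
$W^{1,\infty}$. So by \eqref{young},
\[
 h=h_0+O(\ep^{1/3})\ \text{ in }C^\alpha,\qquad
 h_0=J+\int V\,SW\,d\theta-(\ub+V)SW,
\]
and by \eqref{prod}, $hZ_\theta=h_0Z_\theta+O(\ep^{1/3})$ in $H^{-1/2}$.

Insert this on the left of \eqref{VW}, and \eqref{SF}, \eqref{LW} on the
right. Apply $\Pi$, which removes $\gamma$ from the right side, and recall
that the mean of $V$ is $\ep J$. The result is
\begin{gather*}
 Z'=(\cA-\ep\ub D)Z+\ep B(Z,Z)+\ep^2\cC^0(Z)+O(\ep^{7/3}),\\
 B(Z,Z)=\Pi\big(W\,SW-\tfrac12S(V^2+W^2),\ -V\,SW\big),
\end{gather*}
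with $\cC^0(Z)=O(1)$ in $H^{-1/2}$. The term $\cC^0$ has the form \eqref{C}.
Indeed, the mean of $V$ contributes $-J\,SZ$, and \eqref{SF} with $F=V,V^2$
contributes the first row of the vector in \eqref{C}. The term
$-h_0Z_\theta$ contributes $-JZ_\theta$ and the second row. Its other parts
are regular, because $(SW)F_\theta=\partial(F\,SW)+F\,\Omega^2W$. The only
linear term comes from $\frac12(U^3-U\Li U^2)$, and is as stated.

We have $|\pm\omega_k\pm\omega_l\pm\omega_m|>0.9$ for all nonzero $k,l,m$.
Dividing by these numbers in the coordinates $\zeta_l,\bar\zeta_l$, we find
$\tilde B$ with bounded symbol such that
\[
 \cA\tilde B(Z,Z)-2\tilde B(\cA Z,Z)=B(Z,Z).
\]
Since $\partial\tilde B(Z,Z)=2\tilde B(\partial Z,Z)$, estimate \eqref{prod}
gives \eqref{Y} with
\[
 \cC=\cC^0+2\tilde B(B(Z,Z),Z)
 +\ub\big(S\tilde B(Z,Z)-2\tilde B(SZ,Z)\big).
\]
The added terms are regular, of degree at least two in $Z$.
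\end{proof}

\subsection{Resonances}
Fix $k\ne0$ and expand $\cC_k=\zeta_k(\cC(Z))$ in monomials in the $\zeta_l$
and $\bar\zeta_l$. By \eqref{C}, a coefficient grows at most linearly in the
largest index, and the two largest indices are comparable, with constants
depending on $k$. As $H^r$ functions have summable Fourier coefficients, the
series converges absolutely and defines a continuous polynomial on $H^r$.

In $e^{i\omega_k\sigma}\cC_k(e^{\sigma\cA}Z)$ each monomial is multiplied by a
factor $e^{i\Phi\sigma}$. Let $\cC_k^{\rm res}$ be the sum of the monomials
with $\Phi=0$.

\begin{lemma}\label{small}
The cubic monomials with $\Phi=0$ are the $|\zeta_l|^2\zeta_k$. For $L\ge1$,
\[
 \frac1L\int_0^Le^{i\omega_k\sigma}\cC_k(e^{\sigma\cA}Z)\,d\sigma
 =\cC_k^{\rm res}(Z)+L^{-1/3}O(1).
\]
\end{lemma}
\begin{proof}
We have $|\Phi|>0.9$ except for the monomial $\zeta_k$ and for
\[
 \zeta_l\zeta_m\bar\zeta_n,\qquad l+m=k+n,\qquad
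 \Phi=\omega_k+\omega_n-\omega_l-\omega_m .
\]
The polynomials $1+j^2z$, $j\ge1$, are irreducible and pairwise coprime, so
their square roots are linearly independent over $\mathbb Q(z)$. Since
$4\pi^2$ is transcendental, the $\omega_j$, $j\ge1$, are linearly independent
over $\mathbb Q$. Thus $\Phi=0$ forces $\{|l|,|m|\}=\{|k|,|n|\}$, and then
$l+m=k+n$ gives $\{l,m\}=\{k,n\}$.

Consider a sequence of distinct triples with $\Phi\to0$. Along a subsequence
each index is constant or diverges, and at least two diverge. If $l$ and $m$
both diverge, $\Phi$ tends to $\omega_k-1$ or to $\omega_k+\omega_n-2$, which
are negative. So one of them, say $l$, is constant, and $l=\pm k$. It follows
that the nonzero values of $|\Phi|$ are bounded below, except on the family
\begin{equation}\label{family}
 \zeta_{-k}\,\zeta_j\,\bar\zeta_{j-2k},\qquad j\ne k,
\end{equation}
on which $|\Phi|=|\omega_{j-2k}-\omega_j|\ge C^{-1}|j|^{-3}$.

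We claim that the coefficients of \eqref{family} are bounded. For large $j$,
growth can only come from the two cubic terms in the vector in \eqref{C}, when
the two large indices fall on a product $VW_\theta$. If $\hat S(k)$ is the
symbol of $S$, the remaining factor in $\cC_k$ is
\[
 \hat S(k)V_{-k}+i\omega_k\hat S(-k)W_{-k}
 =\hat S(k)(V_{-k}-i\omega_kW_{-k})=\hat S(k)\,\bar\zeta_k .
\]
It does not contain $\zeta_{-k}$, which proves the claim.

The average of $e^{i\Phi\sigma}$ is at most $\min(1,2/(L|\Phi|))$. On
\eqref{family} this is at most $C|j|L^{-1/3}$, so the family contributes at
most $CL^{-1/3}\|Z\|_{H^{1/2}}^3$. The other monomials with $\Phi\neq0$
contribute $L^{-1}O(1)$.
\end{proof}

\begin{lemma}\label{res}
We have
\[
 \cC_k^{\rm res}(Z)=-i\Big(\kappa\int V\,dW-\frac{\ub^2\omega_k^3}2
 +\frac{3|\zeta_k|^2}{4\omega_k}\Big)\zeta_k .
\]
\end{lemma}
\begin{proof}
The linear term is read from Lemma \ref{expand}. The cubic part does not
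depend on $\ub$, so let $\ub=0$. The change of variables leading to \eqref{Y}
is also an identity of formal power series in $\ep$, with trigonometric
polynomials as coefficients. It takes a formal quasi-periodic solution of
\begin{equation}\label{formal}
\begin{aligned}
 u'+\partial\big(\Li\rho+\tfrac\ep2(1+\Li)u^2\big)&=0,\\
 \rho'+\partial\big(u+\ep u(1+\Li)\rho-\tfrac{\ep^2}2u(1-\Li)u^2\big)&=0
\end{aligned}
\end{equation}
to one of \eqref{Y}, with the same frequencies and the same leading term.
Suppose that the $k$-th frequency of such a solution is
$\omega_k+\ep^2\kappa\chi$. Comparing the coefficients of this exponential in
\eqref{Y} gives $\cC_k^{\rm res}=-i\kappa\chi\zeta_k$. It is therefore enough
to compute $\chi$ for a solution with two leading modes $k$ and $l\ne k$.

Write $\omega=\omega_k$ and $\lambda=\omega/\kappa$, so that
$\lambda^2=1-\omega^2=(1+\kappa^2)^{-1}$. The linear wave with $\zeta_k=2z$ is
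$u=ze^{i(\kappa x-\omega s)}+\text{c.c.}$, $\rho=u/\lambda$. A star will mark
the corresponding quantities for $l$. Set
\[
 p=\lambda\lambda_*,\qquad w=\omega\omega_*,\qquad
 H=\lambda+\lambda^{-1}+\lambda_*+\lambda_*^{-1}
  =(\lambda+\lambda_*)\frac{1+p}p .
\]
Assume first $\kappa+\kappa_*\ne0$. For the sum of the two phases, let
$\lambda_2=(\omega+\omega_*)/(\kappa+\kappa_*)$ and
$g_2=(1+(\kappa+\kappa_*)^2)^{-1}$. From
$\lambda^2+\omega^2=\lambda_*^2+\omega_*^2=1$ we get
\[
 (\lambda+\lambda_*)^2=(1+p)^2-w^2,\quad
 \lambda_2=\frac{p(\lambda+\lambda_*)}{1+p-w},\quad
 g_2=\frac{p^2}{1+2pw-w^2}.
\]
At order $\ep$ this harmonic has amplitude $(u_2,\rho_2)zz_*$, where
\[
 \lambda_2u_2-g_2\rho_2=1+g_2,\qquad\lambda_2\rho_2-u_2=H .
\]
The solution is unique, as there are no quadratic resonances. Substitution
shows that it is
\[
 u_2=\frac{\lambda+\lambda_*}{pw},\qquad
 \rho_2=\frac{(1+p-w)(1+w+pw)}{p^2w}=\frac{1+p}{g_2w}-1 .
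\]

At order $\ep^2$, take the coefficient of $e^{i(\kappa x-\omega s)}$ in
\eqref{formal}, and add $\lambda^{-1}$ times the first equation to the second.
The unknown amplitudes cancel. What remains says that $2\chi/\lambda$ is a sum
of contributions of the harmonics of order $\ep$. The one above contributes
$|z_*|^2Q(p,w)$, where
\[
 Q(p,w)=Hu_2+(1+g_2)\rho_2-(1-g_2)
 =\frac2p+\frac{2(1+p)(1+p+p^2-w^2)}{p^2w}.
\]
If $\kappa+\kappa_*=0$ this harmonic is absent; the formula still applies,
since then $w=1+p$ and $Q=0$. The difference of the two phases contributes
$|z_*|^2Q(p,-w)$. The double of the first phase contributes
$\frac12|z|^2Q(\lambda^2,\omega^2)$. The mode $l$ is treated in the same way,
and all other harmonics of order $\ep^2$ are nonresonant by Lemma
\ref{small}. Now
\[
 Q(p,w)+Q(p,-w)=\frac4p,\qquad
 Q(\lambda^2,\omega^2)=\frac8{\lambda^2}+\frac{12}{\omega^2},
\]
and so
\[
 \chi=\frac{2|z|^2}\lambda+\frac{2|z_*|^2}{\lambda_*}
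 +\frac{3\lambda|z|^2}{\omega^2}.
\]
The lemma follows, because $\zeta_k=2z$, $\kappa\lambda=\omega$ and
$\int V\,dW=\sum_l\pi l|\zeta_l|^2/\omega_l$.
\end{proof}

\subsection{Averaging}
To use Lemma \ref{small} we must compare the solution with the linear flow
over a window of fast time. Closeness in $L^\infty$ is not enough for the
integrals in $dW$. We use instead that they are invariant under changes of
parameter.

\begin{lemma}\label{window}
Let $L=\ep^{-1/10}$. For $|s|\le Tc^2$ and $0\le\sigma\le L$,
\[
 \cC_k(Z(s+\sigma))=\cC_k(e^{\sigma\cA}Z(s))+O(\ep^{1/20}).
\]
\end{lemma}
\begin{proof}
Define $\Theta(\sigma,\xi)$ by
\[
 \partial_\sigma\Theta=\ep\ub+\ep^2h(s+\sigma,\Theta),\qquad
 \Theta(0,\xi)=\xi .
\]
By \eqref{lip}, $\ep^2h_\theta=O(\ep)$. So, if $\delta_0$ is small,
$\frac12\le\Theta_\xi\le2$ and $\Theta-\xi=O(\ep L)$. Let
$\tilde Z(\sigma)=(\tilde V,\tilde W)=(V,W)(s+\sigma,\Theta)$. Then
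$\|\tilde Z\|_{C^\alpha}=O(1)$ and
\begin{equation}\label{close}
 \|\tilde Z(\sigma)-Z(s+\sigma)\|_\infty=O((\ep L)^{1/2}).
\end{equation}
The three functions
\begin{equation}\label{three}
 (\cL W)\circ\Theta-\Li\tilde W,\qquad(SW)\circ\Theta-S\tilde W,\qquad
 e^{-i\kappa\Theta}-e^{-i\kappa\xi}
\end{equation}
are $O((\ep L)^{1/2})$ in $L^\infty$ and $O(1)$ in $W^{1,\infty}$. By
\eqref{young} they are $O((\ep L)^{1/6})=O(\ep^{3/20})$ in $C^\alpha$.

Composition with $\Theta$ removes the transport terms in \eqref{VW}. Hence
$\partial_\sigma\Pi\tilde Z=\cA\Pi\tilde Z+O(\ep^{3/20})$ in $H^r$. The group
$e^{\sigma\cA}$ is uniformly bounded on $\Pi H^r$, so
\[
 \Pi\tilde Z(\sigma)=e^{\sigma\cA}Z(s)+O(\ep^{1/20})\qquad\text{in }H^r .
\]

It remains to compare $\cC_k(\Pi\tilde Z(\sigma))$ with $\cC_k(Z(s+\sigma))$.
The $k$-th coefficient of a regular term is bounded by the $L^2$ norm of any
one argument times the $H^r$ norms of the others. So \eqref{close} handles
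these terms. The other terms of \eqref{C} are built from $\ub$, $Z_k$ and
\[
 \int V\,dW,\quad\int e^{-i\kappa\theta}V\,dW,\quad
 \int e^{-i\kappa\theta}V^2\,dW,\quad\int e^{-i\kappa\theta}V\,(SW)\,dW .
\]
Substitute $\theta=\Theta(\sigma,\xi)$ in these integrals. By the bound on
\eqref{three} and by \eqref{young}, they differ by $O(\ep^{3/20})$ from the
same integrals for $\tilde Z$. The mean of $\tilde Z$ is
$O((\ep L)^{1/2})$ by \eqref{close}, so $\tilde Z$ may be replaced by
$\Pi\tilde Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Let $\beta=\omega_k+\ep\ub\kappa(2-\omega_k^2)$ and
$y(s)=e^{i\beta s}\zeta_k(Y(s))$. By \eqref{Y}, for $|s|\le T\ep^{-2}$,
\[
 y(s)=y(0)+\ep^2\int_0^se^{i\beta s'}\cC_k(Z(s'))\,ds'+O(\ep^{1/3}).
\]
The integrand is $O(1)$. Replacing it by its average over $[s',s'+L]$ changes
the right side by $O(\ep^2L)$. We evaluate this average by Lemmas
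\ref{window}, \ref{small} and \ref{res}, using that
$e^{i(\beta-\omega_k)\sigma}=1+O(\ep L)$ and that $\int V\,dW=J$ is constant.
In the variable $\tau=\ep^2s$ we obtain
\[
 y(\tau)=y(0)-i\int_0^\tau F(|y|^2)\,y\,d\tau'+\mathcal E(\tau),\qquad
 F(I)=\kappa J-\frac{\ub^2\omega_k^3}2+\frac{3I}{4\omega_k},
\]
with $\mathcal E=O(\ep^{1/30})$ and $\mathcal E(0)=0$.

The function $\tilde y=y-\mathcal E$ satisfies
$d\tilde y/d\tau=-iF(|\tilde y|^2)\tilde y+O(\ep^{1/30})$. Since $F$ is real,
$|\tilde y|^2=|y(0)|^2+O(\ep^{1/30})$. Inserting this in the equation gives
\[
 y(\tau)=e^{-i\tau F(|y(0)|^2)}y(0)+O(\ep^{1/30}).
\]
Moreover $\zeta_k(Y)=\psi_k+O(\ep^{1/2})$, because $Y-Z=O(\ep)$,
$\theta-x=O(\ep)$ and $V,W$ are $O(1)$ in $C^\alpha$. As $s=ct$ and
$\tau=t/c$, we conclude that
$\psi_k(t)=e^{-i\varpi_kt}\psi_k(0)+O(\ep^{1/30})$.

Finally $\int u^2\rho=\int U^2dW=O(1)$, so
$\|\psi\|_{L^2}^2=2\ep\mathcal K-\ub^2+O(\ep)$, and $\mathcal K$ is conserved.
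Both errors are at most $CA^n\ep^{1/30}$ with $n$ absolute. It suffices to
take $\delta_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\alpha$ and $\delta$ with $\alpha-\frac12+\delta<\delta_0/3$. By Lemma
\ref{apriori}, the hypothesis of Proposition \ref{det} holds, for any given
$T$, with probability tending to one. So each Fourier coefficient of the
difference tends to zero in probability, uniformly for $|t|\le T\sqrt N$. The
same proposition gives, for fixed $K$,
\[
 \sup_{|t|\le T\sqrt N}\sum_{|k|>K}|\psi_{N,k}(t)|^2
 \le\sum_{|k|>K}|\psi_{N,k}(0)|^2+o(1)
\]
in probability. The family $\psi_N(0)$ is tight in $L^2$ by Proposition
\ref{static}. Letting $K\to\infty$ ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $c/\sqrt N\to1$ in probability. Lemma \ref{apriori} and \eqref{young}
give $J/c\to0$, so $\varpi_k/\sqrt N\to\omega_k$. Now (i), (iii) and the first
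claim of (ii) follow mode by mode from Theorem \ref{main} and Proposition
\ref{static}; the high modes are controlled by the tightness of $\psi_N(0)$.
By that first claim, a limit in $C([0,T];H^{-m})$ would be independent of $x$
at every time. This is impossible, since its law at time zero is $\mu$.
\end{proof}

\section{The original time scale}\label{S4}
The lack of a limit at times of order one is not due to the choice of peakons.

\begin{theorem}\label{rigid}
Let $(u_n,\nu_n)$ be conservative solutions with energies $E_n$, and suppose
that $u_n\to u$ uniformly on $[0,T]\times\T$ for some $T>0$. If $E_n$ is
unbounded, then $u$ is constant. In every case $u(0)\in H^1$.
\end{theorem}
\begin{proof}
Pass to a subsequence with $E_n\to\infty$. Dividing the first equation in
\eqref{cons} by $E_n$, we get $S(\nu_n/E_n)\to0$ as distributions on
$(0,T)\times\T$. Each $\nu_n(t)/E_n$ is a probability measure. Hence
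$E_n^{-1}\nu_n(t)\,dt$ converges weakly to $dx\,dt$, and $P_n/E_n$ converges
weakly-$*$ in $L^\infty$ to $\frac12$.

Now divide the second equation in \eqref{cons} by $E_n$. Since $u_n$ converges
uniformly, we can pass to the limit in each product, and we find $(2u)_x=0$.
The mean is conserved, so $u$ is constant. If instead $E_n$ is bounded, then
$u(0)\in H^1$ by lower semicontinuity of the norm.
\end{proof}

\begin{corollary}
Let $u_0=\Lambda^{(1-a)/2}X$, where $X$ has law $\mu$. If $a>3/2$, the
conservative solutions with mollified data converge almost surely, locally
uniformly in $(t,x)$. If $a\le3/2$, and in particular for Gibbs data, then
almost surely $u_0$ is not the initial value of a uniform limit of
conservative solutions on any time interval.
\end{corollary}
\begin{proof}
Almost surely, $u_0\in H^1$ if $a>3/2$ and $u_0\notin H^1$ otherwise. The
second claim is thus Theorem \ref{rigid}. For the first we use the stability
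theorem of \cite{GHR}: if the data converge in $H^1$, the conservative
solutions constructed there converge in $L^\infty$ at each time. The energy
bound and \eqref{CH} make these solutions equicontinuous in $(t,x)$, so the
convergence is locally uniform.
\end{proof}

\end{document}
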